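\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\inv}{^{-1}}
\newcommand{\BP}{\mathcal{BP}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
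\newtheorem{definition}[theorem]{Definition}

\title[Brauer pairs and endomorphism complexes]{Brauer pairs and the endomorphism complex of a splendid Rickard equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Breland and Miller proved that a splendid Rickard equivalence has the same Brauer pairs as its Lefschetz invariant. We give a short proof of this theorem and of the accompanying statements on maximal Brauer pairs and fusion systems. Everything is read off from the Brauer construction of the endomorphism complex. The proof uses only basic properties of the Brauer construction and of Brauer pairs, and is independent of the structure theory of $p$-permutation equivalences.
\end{abstract}

\maketitle

\section{Introduction}

According to Brou\'e's conjecture, a block with abelian defect groups should be derived equivalent to its Brauer correspondent, compatibly with the local structure of the two blocks. To account for this compatibility, Rickard introduced splendid equivalences in \cite{Ri96}. They are given by complexes of $p$-permutation bimodules, so that the Brauer construction can carry them to equivalences between blocks of centralizers. Harris \cite{Ha99} and Linckelmann \cite{Li98} developed this for nonprincipal blocks, and Puig \cite{Pu99} proved that such equivalences preserve defect groups and fusion systems.

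The alternating sum of the terms of a splendid Rickard equivalence $C$ is its Lefschetz invariant $\gamma$, which is a $p$-permutation equivalence in the sense of Boltje--Xu \cite{BoXu08} and Boltje--Perepelitsky \cite{BoPe25}. For each Brauer pair $\omega$ of the product of the two groups, one has a complex $C(\omega)$ and a virtual module $\gamma(\omega)$, both for the stabilizer of $\omega$. Boltje and Perepelitsky studied the set $\BP(\gamma)$ of pairs with $\gamma(\omega)\neq 0$, and Breland and Miller introduced the set $\BP(C)$ of pairs with $C(\omega)$ noncontractible. The purpose of this paper is to give a short proof of the main result of the latter authors.

\begin{theorem}[{\cite[Theorem 1.1]{BM23}}]\label{main}
Suppose that $A$ and $B$ are sums of blocks of $kG$ and $kH$, and that $C$ is a splendid Rickard equivalence between them with Lefschetz invariant $\gamma$. Then $\BP(C)=\BP(\gamma)$, and the following hold.
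\begin{enumerate}
\item The set $\BP(C)$ consists of $A\otimes B^*$-Brauer pairs, and it is closed under $G\times H$-conjugation and under passing to smaller Brauer pairs.
\item When $A$ and $B$ are blocks, the maximal elements of $\BP(C)$ form one $G\times H$-orbit.
\item For $\omega=(\Delta(P,\phi,Q),e\otimes f^*)\in\BP(C)$, these conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\omega$ is maximal in $\BP(C)$;
\item $(P,e)$ is maximal among the $A$-Brauer pairs;
\item $(Q,f)$ is maximal among the $B$-Brauer pairs.
\end{enumerate}
\item When $A$ and $B$ are blocks and $(\Delta(D,\phi,E),e_D\otimes f_E^*)$ is maximal in $\BP(C)$, the map $\phi\colon E\to D$ is an isomorphism from the fusion system $\calB$ of $B$ at $(E,f_E)$ to the fusion system $\calA$ of $A$ at $(D,e_D)$.
\end{enumerate}
\end{theorem}

The difficulty is to contract $C(\omega)$ over the whole stabilizer of $\omega$, and not just over a product of centralizers, when $\gamma(\omega)=0$. The proof in \cite{BM23} first reduces to blocks. It then constructs Rickard equivalences between inertia groups, using extended tensor products, an induction formula of Bouc, and the local theory of $p$-permutation equivalences from \cite[Sections 7, 10, 11]{BoPe25}. Finally it tensors a complex induced from $C(\omega)^*$ with one of these equivalences and shows that the result is contractible. Parts (a)--(d) are then imported from \cite{BoPe25}.

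None of these steps is needed here. For an $A$-Brauer pair $(P,e)$, the Brauer construction turns $\End_{kH}(C)\simeq A$ into a homotopy equivalence
\[
\Big(\bigoplus_{\omega}\End_k(C(\omega))\Big)^H\simeq kC_G(P)e,
\]
where $\omega$ runs over the pairs which project to $(P,e)$. Since the right side is indecomposable, one $H$-orbit of pairs carries all of the homology. On that orbit, Euler characteristics give $\gamma(\omega)\neq0$. Away from it, taking fixed points under $N_G(P,e)$ gives the required contractions. Parts (a)--(d) then follow in a few lines each.

Several ingredients have precedents. Applying the Brauer construction to an endomorphism complex is Rickard's method \cite[Section 4]{Ri96}. Lemma \ref{fixedpoints} is a form of the tensor product formula of Boltje and Danz \cite[Theorem 3.3]{BoDa12}, and we include its proof. Indecomposability is used to single out an orbit, at the level of centralizers, in \cite[Lemma 8.3]{BM23}; compare \cite{Ha99} and \cite[Corollary 10.9]{BoPe25}. Fixed points of an endomorphism complex are used in \cite[Lemma 5.3]{BM23}, and our deduction of (b)--(d) follows the pattern of \cite[Theorems 10.11, 11.2]{BoPe25}. Our contribution is the observation that the displayed equivalence, with its $N_G(P,e)$-action, already contains the whole theorem. We do not recover the results of \cite{BoPe25} for $p$-permutation equivalences which do not come from complexes.

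The paper is organized as follows. Section 2 recalls the Brauer construction and proves the one formula for it that we need. Section 3 collects definitions and standard facts on Brauer pairs. Section 4 proves that $\BP(C)=\BP(\gamma)$, and Section 5 deduces parts (a)--(d).

\textbf{Notation and conventions:} Throughout, $k$ is an algebraically closed field of characteristic $p>0$, groups are finite, modules are finite-dimensional, and complexes are bounded. We view $G$ and $H$ as subgroups of $G\times H$, and $(kG,kH)$-bimodules as $k[G\times H]$-modules via $(g,h)m=gmh\inv$. On modules and complexes, $(-)^*$ is the $k$-dual. On elements and ideals of a group algebra, it is the linear extension of $x\mapsto x\inv$. We write $c_g$ for conjugation by $g$. For a complex $C$ of $kL$-modules, $\End_k(C)$ is the complex with $\bigoplus_i\Hom_k(C_i,C_{i+n})$ in degree $n$ and differential $\partial u=du-(-1)^nud$. The group $L$ acts on it by conjugation, with fixed points $\End_{kL}(C)$.

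\section{$p$-permutation modules and the Brauer construction}

Let $L$ be a group and $X$ a $p$-subgroup of $L$. A \textit{$p$-permutation $kL$-module} is a direct summand of a permutation module. The \textit{Brauer construction} of a $kL$-module $M$ is the $kN_L(X)$-module
\[
M(X):=M^X\Big/\sum_{Y<X}\tr_Y^X(M^Y),
\]
and $\Br_X\colon M^X\to M(X)$ is the quotient map. This is an additive functor, so it preserves homotopy equivalences, and it preserves $p$-permutation modules. Each $x\in L$ induces an isomorphism $M(X)\to M({}^xX)$. We write $\br_X\colon (kL)^X\to kC_L(X)$ for the Brauer homomorphism. The following facts are standard; see \cite{Br85} or \cite[Chapter 5]{Li18}.

\begin{prop}\label{standard}
Let $M$ and $N$ be $p$-permutation $kL$-modules.
\begin{enumerate}
\item If $U$ is an $X$-stable basis of $M$, then $\Br_X$ maps $U^X$ bijectively onto a basis of $M(X)$, and annihilates the sums of the other $X$-orbits in $U$.
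\item The rule $\Br_X(u)\mapsto u(X)$ is a natural isomorphism $\Hom_k(M,N)(X)\cong\Hom_k(M(X),N(X))$.
\item If $Y\trianglelefteq X$, then $M(Y)(X)\cong M(X)$ naturally as $kC_L(X)$-modules.
\item If $c\in(kL)^X$ is an idempotent, then $(cM)(X)=\br_X(c)M(X)$ inside $M(X)$.
\end{enumerate}
\end{prop}

A subgroup of $G\times H$ is \textit{twisted diagonal} if it meets both $G$ and $H$ trivially. Equivalently, it has the form $\Delta(P,\phi,Q):=\{(\phi(q),q)\mid q\in Q\}$ for an isomorphism $\phi$ from $Q\leq H$ to $P\leq G$.

\begin{definition}
A $k[G\times H]$-module is \textit{bifree} if it is a direct summand of $kU$, for some $G\times H$-set $U$ on which each of $G$ and $H$ acts freely.
\end{definition}

An indecomposable $p$-permutation module with twisted diagonal vertex $X$ is bifree, being a direct summand of $k[(G\times H)/X]$. If $M$ and $N$ are bifree, then so is $\Hom_k(M,N)$. Moreover, $M$ is projective over $kH$, and $M(X)=0$ unless $X$ is twisted diagonal.

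\begin{lemma}\label{fixedpoints}
Let $W$ be a bifree module and $P$ a $p$-subgroup of $G$. Let $\calX$ be the set of twisted diagonal subgroups of $G\times H$ with first projection $P$. The map $w\mapsto(\Br_X(w))_{X\in\calX}$, defined on $W^{P\times H}$, induces an isomorphism of $kN_G(P)$-modules
\[
W^H(P)\cong\Big(\bigoplus_{X\in\calX}W(X)\Big)^H,
\]
which is natural in $W$.
\end{lemma}

\begin{proof}
The map is natural and $N_G(P)$-equivariant, and its values are $H$-fixed. If $R<P$, $v\in W^{R\times H}$ and $X\in\calX$, then $\tr_R^P(v)=\tr_Y^X(v)$ with $Y=X\cap(R\times H)<X$. Hence the map factors through $W^H(P)$. To prove bijectivity we may assume, by naturality and additivity, that $W=kU$ with $G$ and $H$ acting freely on $U$.

The stabilizer in $P\times H$ of a point $u\in U$ is twisted diagonal, so its order is at most $|P|$. Thus $u$ is fixed by at most one $X\in\calX$. It is fixed by one precisely when its stabilizer projects onto $P$, that is, when the orbit $Hu$ is $P$-stable. So the union $U'$ of the $P$-stable $H$-orbits is the disjoint union of the sets $U^X$, $X\in\calX$. By Proposition \ref{standard}(a), $\bigoplus_X W(X)=kU'$, and our map deletes the coordinates outside $U'$. The $H$-orbit sums form a $P$-stable basis of $W^H$. By Proposition \ref{standard}(a) again, the sums of the $H$-orbits in $U'$ therefore give a basis of $W^H(P)$. They also form a basis of $(kU')^H$.
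\end{proof}

\section{Block-theoretic preliminaries}

A \textit{Brauer pair} of $kL$ is a pair $(X,b)$ consisting of a $p$-subgroup $X$ and a block idempotent $b$ of $kC_L(X)$. Its stabilizer under conjugation is denoted by $N_L(X,b)$. One writes $(Y,c)\trianglelefteq(X,b)$ if $Y\trianglelefteq X$, the idempotent $c$ is $X$-stable, and $\br_X(c)b=b$. The partial order $\leq$ is the transitive closure of $\trianglelefteq$. If $A$ is a sum of blocks of $kL$ with identity $1_A$, then $(X,b)$ is an \textit{$A$-Brauer pair} when $\br_X(1_A)b=b$, and $\BP(A)$ is the set of these pairs. We use the following classical result.

\begin{prop}[\cite{AB79,BrP80}]\label{subpairs}
Given a Brauer pair $(X,b)$ and $Y\leq X$, there is exactly one Brauer pair $(Y,c)\leq(X,b)$. It lies in $\BP(A)$ if and only if $(X,b)$ does. If $A$ is a block, then the maximal elements of $\BP(A)$ are conjugate.
\end{prop}

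Let $A$ be a block of $kG$ and $(D,e_D)$ a maximal $A$-Brauer pair. For $P\leq D$, define $e_P$ by $(P,e_P)\leq(D,e_D)$. The \textit{fusion system} of $A$ at $(D,e_D)$ has the subgroups of $D$ as objects. Its isomorphisms are the maps $c_g\colon P\to P'$ with $g\in G$ and ${}^g(P,e_P)=(P',e_{P'})$, and its morphisms are these isomorphisms followed by inclusions.

The centralizer of a $p$-subgroup $X=\Delta(P,\phi,Q)$ of $G\times H$ is $C_G(P)\times C_H(Q)$. Hence the Brauer pairs at $X$ are the pairs $\omega=(X,e\otimes f^*)$ for which
\[
\pi_1(\omega):=(P,e)\quad\text{and}\quad\pi_2(\omega):=(Q,f)
\]
are Brauer pairs of $kG$ and $kH$. We call such pairs $\omega$ twisted diagonal. Conjugation is given by
\begin{equation}\label{conj}
{}^{(g,h)}\omega=\big(\Delta({}^gP,c_g\phi c_h\inv,{}^hQ),\ {}^ge\otimes({}^hf)^*\big).
\end{equation}
In particular, the stabilizer of $\omega$ in $H$ is $C_H(Q)$, and $N_{G\times H}(\omega)\leq N_G(P,e)\times H$. Since $\br_X$ restricts to $\br_P\otimes\br_Q$ on $(kG)^P\otimes(kH)^Q$, the maps $\pi_1$ and $\pi_2$ preserve $\trianglelefteq$, and hence $\leq$. For the same reason, if $A$ and $B$ are sums of blocks of $kG$ and $kH$, then $\omega\in\BP(A\otimes B^*)$ if and only if $\pi_1(\omega)\in\BP(A)$ and $\pi_2(\omega)\in\BP(B)$.

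We can now state the definitions used in Theorem \ref{main}. Let $T(kL)$ be the Grothendieck group of $p$-permutation $kL$-modules with respect to direct sums. The \textit{Lefschetz invariant} of a complex $C$ of such modules is $\Lambda(C):=\sum_n(-1)^n[C_n]\in T(kL)$. It vanishes if $C$ is contractible.

\begin{definition}
A \textit{splendid Rickard equivalence} between $A$ and $B$ is a complex $C$ of $p$-permutation $(A,B)$-bimodules, all of whose indecomposable summands have twisted diagonal vertices, such that $C\otimes_BC^*\simeq A$ and $C^*\otimes_AC\simeq B$ as complexes of bimodules. Put $\gamma:=\Lambda(C)$. For a Brauer pair $\omega=(X,b)$ of $k[G\times H]$, set
\[
C(\omega):=b\,C(X)\quad\text{and}\quad\gamma(\omega):=b\,\gamma(X)=\Lambda(C(\omega))\in T(kN_{G\times H}(\omega)).
\]
Then $\BP(C)$ is the set of $\omega$ for which $C(\omega)$ is not contractible as a complex of $kN_{G\times H}(\omega)$-modules, and $\BP(\gamma)$ is the set of $\omega$ with $\gamma(\omega)\neq0$.
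\end{definition}

\begin{remark}\label{easy}
\begin{enumerate}
\item The terms of $C$ are bifree, and $1_A\otimes1_B^*$ acts on them as the identity. By Proposition \ref{standard}(d), $C(\omega)=0$ unless $\omega$ is a twisted diagonal $A\otimes B^*$-Brauer pair.
\item Exchanging the factors of $G\times H$ turns $C$ into a splendid Rickard equivalence between $B^*$ and $A^*$, and does not change the complexes $C(\omega)$. The map $(Q,f)\mapsto(Q,f^*)$ is an isomorphism of $H$-posets from $\BP(B)$ to $\BP(B^*)$. Thus each statement below about $\pi_1$ has a counterpart for $\pi_2$.
\item The case of a complete discrete valuation ring $\calO$ with residue field $k$ is included. Reduction modulo $J(\calO)$ takes a splendid Rickard equivalence over $\calO$ to one over $k$ with the same Brauer constructions.
\end{enumerate}
\end{remark}

\section{Brauer pairs for splendid Rickard equivalences}

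For the rest of the paper, $C$ is a splendid Rickard equivalence between sums of blocks $A$ and $B$, and $\gamma=\Lambda(C)$. Fix an $A$-Brauer pair $(P,e)$, put $I:=N_G(P,e)$, and let $\Omega$ be the set of twisted diagonal Brauer pairs $\omega$ with $\pi_1(\omega)=(P,e)$. The group $I\times H$ permutes $\Omega$ and the complexes $C(\omega)$, so we may form the complex
\[
\calE:=\Big(\bigoplus_{\omega\in\Omega}\End_k(C(\omega))\Big)^H.
\]
On it, $I$ acts by conjugation, and $C_G(P)$ acts on the left and on the right by composition.

\begin{prop}\label{endo}
We have $\calE\simeq kC_G(P)e$, both as complexes of $kI$-modules under conjugation and as complexes of $(kC_G(P),kC_G(P))$-bimodules.
\end{prop}

\begin{proof}
The terms of $C\otimes_kC^*\cong\End_k(C)$ are bifree, hence projective over $kH$. So $\tr_1^H$ identifies the $H$-coinvariants $C\otimes_BC^*$ with the $H$-invariants $\End_{kH}(C)$. Therefore $\End_{kH}(C)\simeq A$ as complexes of $(kG,kG)$-bimodules. Apply the Brauer construction for the conjugation action of $P$, and multiply by $e$ on both sides. The result is a homotopy equivalence for both of the stated actions, and its right side is $kC_G(P)\br_P(1_A)e=kC_G(P)e$.

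It remains to identify the left side. By Lemma \ref{fixedpoints} and Proposition \ref{standard}(b), the map $u\mapsto(u(X))_X$ induces an isomorphism of complexes
\[
\End_{kH}(C)(P)\cong\Big(\bigoplus_{X\in\calX}\End_k(C(X))\Big)^H.
\]
It respects conjugation by $I$. It also respects composition, and hence both actions of $C_G(P)$. Multiplying by $e$ on both sides replaces $C(X)$ by $eC(X)$. In an $H$-fixed family, the component at $X=\Delta(P,\phi,Q)$ commutes with $C_H(Q)$, so it preserves the decomposition $eC(X)=\bigoplus_f eC(X)f$ over the blocks of $kC_H(Q)$. Thus we obtain $\calE$.
\end{proof}

\begin{theorem}\label{orbit}
There is an $H$-orbit $\Omega_0\subseteq\Omega$ with the following properties.
\begin{enumerate}
\item If $\omega\in\Omega_0$ and $\pi_2(\omega)=(Q,f)$, then the restriction of $\gamma(\omega)$ to $C_H(Q)$ is nonzero.
\item If $\omega\in\Omega\setminus\Omega_0$, then $C(\omega)$ is contractible as a complex of $kN_{G\times H}(\omega)$-modules.
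\end{enumerate}
\end{theorem}

\begin{proof}
For each $H$-orbit $\Theta\subseteq\Omega$, let $\calE_\Theta\subseteq\calE$ consist of the families supported on $\Theta$. Then $\calE=\bigoplus_\Theta\calE_\Theta$ as complexes of bimodules. By Proposition \ref{endo}, the homology of $\calE$ is the indecomposable bimodule $kC_G(P)e$, in degree $0$. Hence $\calE_\Theta$ is acyclic for all orbits except one, which we call $\Omega_0$.

(a) The stabilizer of $\omega$ in $H$ is $C_H(Q)$, so projection to the component at $\omega$ identifies $\calE_{\Omega_0}$ with $\End_{kC_H(Q)}(C(\omega))$. Taking Euler characteristics gives
\[
0\neq\dim_k kC_G(P)e=\sum_{i,j}(-1)^{i+j}\dim_k\Hom_{kC_H(Q)}(C(\omega)_i,C(\omega)_j).
\]
The right side is the value of the biadditive form $([M],[N])\mapsto\dim_k\Hom_{kC_H(Q)}(M,N)$ on two copies of the restriction of $\gamma(\omega)$. So this restriction is nonzero.

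(b) The group $I$ permutes the complexes $\calE_\Theta$, and therefore stabilizes $\Omega_0$. Define $z\in\calE$ by $z_\omega=0$ for $\omega\in\Omega_0$ and $z_\omega=\id_{C(\omega)}$ otherwise. This is an $I$-fixed $0$-cycle. It lies in a sum of acyclic summands, so it is a boundary in $\calE$. Taking $I$-fixed points preserves homotopy equivalences, so Proposition \ref{endo} identifies the map $\mathrm{H}_0(\calE^I)\to\mathrm{H}_0(\calE)$ with the inclusion
\[
(kC_G(P)e)^I\hookrightarrow kC_G(P)e.
\]
Consequently $z=\partial s$ for some $s\in\calE^I$ of degree $1$. The family $s$ is fixed by $I\times H$, which contains $N_{G\times H}(\omega)$. Hence $s_\omega$ is $kN_{G\times H}(\omega)$-linear, and $ds_\omega+s_\omega d=\id_{C(\omega)}$ for $\omega\notin\Omega_0$.
\end{proof}

\begin{corollary}\label{equal}
We have $\BP(C)=\BP(\gamma)$. Moreover:
\begin{enumerate}
\item If $\omega=(X,b)\in\BP(C)$, then $C(\omega)$ is not contractible over $C_{G\times H}(X)$.
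\item The fiber of $\pi_1\colon\BP(C)\to\BP(A)$ over any $A$-Brauer pair is a single $H$-orbit, and the fiber of $\pi_2\colon\BP(C)\to\BP(B)$ over any $B$-Brauer pair is a single $G$-orbit. In particular, both maps are surjective.
\end{enumerate}
\end{corollary}

\begin{proof}
A contractible complex has Lefschetz invariant zero. Thus Theorem \ref{orbit} gives
\[
\Omega_0\subseteq\Omega\cap\BP(\gamma)\subseteq\Omega\cap\BP(C)\subseteq\Omega_0,
\]
and shows that $C(\omega)$ is not even contractible over $C_H(Q)$ when $\omega\in\Omega_0$. By Remark \ref{easy}(a), the sets $\Omega$ cover $\BP(C)$ as $(P,e)$ varies. This proves all of the claims except the one about $\pi_2$, which follows by Remark \ref{easy}(b).
\end{proof}

\section{Structural properties of the poset of Brauer pairs}

We finish by proving the four remaining assertions of Theorem \ref{main}. We take (c) before (b).

\begin{proof}[Proof of Theorem \ref{main}(a)]
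Stability under conjugation is clear, and $\BP(C)\subseteq\BP(A\otimes B^*)$ by Remark \ref{easy}(a). For the last claim, it is enough to consider $\omega'=(Y,c)\trianglelefteq\omega=(X,b)$ with $\omega\in\BP(C)$. The group $N_{G\times H}(\omega')$ contains $XC_{G\times H}(X)$, and Proposition \ref{standard}(c),(d) gives
\[
b\cdot C(\omega')(X)\cong b\,\br_X(c)\,C(X)=C(\omega)
\]
as complexes of $kC_{G\times H}(X)$-modules. If $C(\omega')$ were contractible over $N_{G\times H}(\omega')$, then the left side would be contractible, contrary to Corollary \ref{equal}(a). So $\omega'\in\BP(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
If $\omega<\omega'$ in $\BP(C)$, then $\pi_1(\omega)<\pi_1(\omega')$, because $\pi_1$ preserves both $\leq$ and the orders of the subgroups. So (ii) implies (i).

Conversely, suppose that $(P,e)<(P',e')$ in $\BP(A)$. By Corollary \ref{equal}(b), there is $\omega'=(X',b')\in\BP(C)$ with $\pi_1(\omega')=(P',e')$. Let $\omega''<\omega'$ be the Brauer pair at $X'\cap(P\times H)$. It lies in $\BP(C)$ by part (a), and $\pi_1(\omega'')=(P,e)$ by Proposition \ref{subpairs}. Corollary \ref{equal}(b) now gives $h\in H$ with $\omega={}^{(1,h)}\omega''<{}^{(1,h)}\omega'$, so $\omega$ is not maximal. Thus (i) implies (ii). The equivalence of (i) and (iii) follows by symmetry.
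\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $\omega$ and $\omega'$ be maximal in $\BP(C)$. By part (c) and Proposition \ref{subpairs}, $\pi_1(\omega')={}^g\pi_1(\omega)$ for some $g\in G$. Then $\omega'$ and ${}^{(g,1)}\omega$ are $H$-conjugate by Corollary \ref{equal}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(d)]
The pairs $(D,e_D)$ and $(E,f_E)$ are maximal by part (c). For $Q\leq E$, let $\omega_Q$ be the Brauer pair at $\Delta(\phi(Q),\phi,Q)$ below the given maximal pair. It lies in $\BP(C)$ by part (a). Since $\pi_1$ and $\pi_2$ preserve the order, $\pi_1(\omega_Q)=(\phi(Q),e_{\phi(Q)})$ and $\pi_2(\omega_Q)=(Q,f_Q)$.

Let $Q,R\leq E$. An isomorphism $\phi(Q)\to\phi(R)$ in $\calA$ has the form $c_g$ with ${}^g\pi_1(\omega_Q)=\pi_1(\omega_R)$. By Corollary \ref{equal}(b), there is $h\in H$ with ${}^{(g,h)}\omega_Q=\omega_R$. By \eqref{conj}, this gives ${}^h(Q,f_Q)=(R,f_R)$ and $\phi\inv c_g\phi=c_h$ on $Q$. So $\phi\inv c_g\phi$ is an isomorphism in $\calB$. The same argument with $\pi_2$ shows that $\phi$ carries isomorphisms in $\calB$ to isomorphisms in $\calA$. Every morphism in either system is an isomorphism followed by an inclusion, so $\phi$ is an isomorphism of fusion systems.
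\end{proof}

\begin{thebibliography}{99}

\bibitem{AB79}
J.~Alperin and M.~Brou\'e, \textit{Local methods in block theory}, Ann. of Math. (2) \textbf{110} (1979), 143--157.

\bibitem{BoDa12}
R.~Boltje and S.~Danz, \textit{A ghost ring for the left-free double Burnside ring and an application to fusion systems}, Adv. Math. \textbf{229} (2012), 1688--1733.

\bibitem{BoPe25}
R.~Boltje and P.~Perepelitsky, \textit{$p$-permutation equivalences between blocks of group algebras}, J. Algebra \textbf{664} (2025), 815--887.

\bibitem{BoXu08}
R.~Boltje and B.~Xu, \textit{On $p$-permutation equivalences: between Rickard equivalences and isotypies}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5067--5087.

\bibitem{BM23}
J.~V. Breland and S.~K. Miller, \textit{Brauer pairs for splendid Rickard equivalences}, arXiv:2312.10258.

\bibitem{Br85}
M.~Brou\'e, \textit{On Scott modules and $p$-permutation modules: an approach through the Brauer morphism}, Proc. Amer. Math. Soc. \textbf{93} (1985), 401--408.

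\bibitem{BrP80}
M.~Brou\'e and L.~Puig, \textit{Characters and local structure in $G$-algebras}, J. Algebra \textbf{63} (1980), 306--317.

\bibitem{Ha99}
M.~E. Harris, \textit{Splendid derived equivalences for blocks of finite groups}, J. London Math. Soc. (2) \textbf{60} (1999), 71--82.

\bibitem{Li98}
M.~Linckelmann, \textit{On derived equivalences and local structure of blocks of finite groups}, Turkish J. Math. \textbf{22} (1998), 93--107.

\bibitem{Li18}
M.~Linckelmann, \textit{The Block Theory of Finite Group Algebras, Volume 1}, Cambridge University Press, Cambridge, 2018.

\bibitem{Pu99}
L.~Puig, \textit{On the Local Structure of Morita and Rickard Equivalences between Brauer Blocks}, Progress in Mathematics, vol. 178, Birkh\"auser, Basel, 1999.

\bibitem{Ri96}
J.~Rickard, \textit{Splendid equivalences: derived categories and permutation modules}, Proc. London Math. Soc. (3) \textbf{72} (1996), 331--358.

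\end{thebibliography}

\end{document}
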